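\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\im}{\mathrm{Im}\,}

\title{Inelastic resonances from $K\pi$ scattering with guaranteed uncertainties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive a rigorous error formula for the poles of inelastic resonances, such as the $K_0^*(1430)$, $K^*(1410)$, $K_2^*(1430)$ and $K_3^*(1780)$, when they are extracted from the $K\pi\to K\pi$ partial wave. Given a Pad\'e approximant, continued fraction or other fit that is accurate enough on the real axis, we prove that the true amplitude has a pole on the contiguous sheet inside an explicit disk, and we bound its residue. The result holds for any number of two-body channels and allows for nearby thresholds. The unmeasured channels enter only through a physical-sheet bound and an upper limit on the rise of the eigenphase sum, and for two channels the latter can be dropped. The radius is attained when the error band covers the whole axis, and its power-law dependence on the data error is optimal on a finite interval. No new fit to data is performed.
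\end{abstract}

\section{Introduction}

The poles of the strange resonances are needed to complete the light meson multiplets and to describe the many decays that leave a $K\pi$ pair in the final state. Six of them were determined below 1.8 GeV in~\cite{source}, by applying Pad\'e approximants~\cite{masjuan} to fits constrained with forward dispersion relations~\cite{cfd}. For the two elastic ones, the $\kappa$ and the $K^*(892)$, Roy--Steiner equations now give a direct continuation to the pole~\cite{RS}. The other four are inelastic. Their poles lie on the sheet contiguous to the inelastic region, which, as stressed in~\cite{source}, a single-channel dispersion relation does not reach.

Such poles are obtained from models, from Laurent--Pietarinen expansions~\cite{LP} or, in the most recent $\pi\pi$ and $\pi N$ analyses, from continued fractions built on the output of dispersion relations~\cite{CF}. The systematic error is then estimated by changing the order, the interval or the parameterization~\cite{caprini}. This samples some of the amplitudes allowed by the data, but does not bound all of them. Even convergence can be in doubt. For the $K_0^*(1430)$ of~\cite{source}, $s_p\simeq(2.04-0.31i)$ GeV$^2$. The disk whose diameter joins the $K\eta$ and $K\eta'$ thresholds has radius 0.51 GeV$^2$, and $s_p$ is 0.54 GeV$^2$ away from its center. Hence any disk centered between those thresholds that contains $s_p$ also contains a branch point, and the de Montessus theorem does not apply to the full amplitude.

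Rigorous error estimates for analytic continuation have a long history~\cite{ciulli,stability}. The closest to our problem are Miller's continuation of functions with poles~\cite{miller} and the resonance test of~\cite{biasfree}. Nevanlinna--Pick interpolation has also been applied to lattice scattering amplitudes~\cite{salg}. These methods control the function through a bound or a range condition on the region into which it is continued. For an inelastic resonance that region is on an unphysical sheet, where no such information is directly available.

In this work we obtain an error bound for inelastic poles that assumes nothing on unphysical sheets, not even that a pole exists. We use the classical relation between resonances and zeros of $\det S$~\cite{det}, standard properties of bounded analytic functions~\cite{garnett} and Darlington's embedding from network theory~\cite{darlington}. What is new, to our knowledge, is that single-channel data bound $\det S$ at the fitted pole, Eq.~\eqref{eq:det}, that this gives the enclosure~\eqref{eq:main}, and that both are optimal.

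\section{Method and results}

Consider one partial wave and an open interval $I$ between consecutive thresholds, where $n$ two-body channels are open. Let $S$ be their symmetric $n\times n$ matrix. The measured element is $f=S_{11}=\eta e^{2i\delta}$, and we call $\Delta=\det S$ and $C$ the cofactor of $S_{11}$. If the disk $|s|\le s_c$, to the left of $I$, contains all complex cuts, then $z=s+s_c^2/s$ maps $\{\im s>0,\ |s|>s_c\}$ onto the upper half plane. We work with $z$ and write $g^*(z)=\overline{g(\bar z)}$. Our assumptions are the following.
\begin{itemize}
\item[(a)] $S$ is analytic for $\im z>0$, continuous up to $I$ and unitary on $I$.
\item[(b)] $|\Delta|\le|W|$ and $|C|\le|W|$ for $\im z>0$, where
\be
W(z)=\exp\left[\frac1{i\pi}\int\left(\frac1{t-z}-\frac t{1+t^2}\right)\log w(t)\,dt\right],
\ee
$w\ge1$, $w=1$ on $I$, and the integral converges.
\item[(c)] Across some window $J=[z_1,z_2]\subset I$, the phase of $\Theta=\Delta/W$ rises by at most $\Phi$. In terms of the eigenphases $\delta_j$ of $S$,
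\be
2\sum_{j=1}^n\big[\delta_j(z_2)-\delta_j(z_1)\big]+\frac{z_2-z_1}{\pi}\int\frac{\log w(t)\,dt}{(t-z_1)(t-z_2)}\le\Phi .
\ee
\end{itemize}
For a polynomially bounded $S$, (b) holds as soon as $w$ bounds $|\Delta|$ and $|C|$ on the real axis. Above $I$ one may take $w=1$, since $S$ is a block of a unitary matrix there. Condition (c) limits the integrated time delay~\cite{smith}, that is, the number of states in the window, whether or not they couple to $K\pi$.

On $I$ we have $S^{-1}=S^\dagger$, so that $C=\Delta\bar f$. By Schwarz reflection, the continuation of $f$ through $I$ obeys
\be
f^*(z)=C(z)/\Delta(z),\qquad \im z>0 .
\label{eq:sheet}
\ee
We therefore label each pole on the contiguous sheet by its mirror image in the upper half plane.

Now let $R$ be a fit to the data, with a pole at $\sqrt{s_p}=M-i\Gamma/2$ whose mirror image is $z=p$. The fit need not be unitary. We only require $R^*=N/H$, with $N$ and $H$ bounded and analytic for $\im z>0$ and $H(p)=0\ne N(p)$. Define
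\be
\zeta(z)=\frac{z-p}{z-\bar p},\qquad
\langle g\rangle_z=\frac1\pi\int\frac{\im z}{|t-z|^2}\,g(t)\,dt,\qquad
x=|N(p)|\,e^{-\langle\log|H|\rangle_p}.
\ee
If $R$ is rational in $s$, we can take for $H$ the Blaschke product of its poles $p,p_2,p_3,\dots$, times an outer factor that cancels any poles on the boundary or at infinity. For a simple pole with residue $Z$ in the variable $z$, this gives
\be
x=\frac{|Z|}{2\,\im p}\prod_{i\ge2}|\zeta(p_i)| .
\ee
For the Breit--Wigner form $R=1-x+x\zeta$, $x$ is the $K\pi$ branching ratio.

The data enter through an error band, $|\bar f-R^*|\le\varepsilon(t)$, on the measured part of $I$. We set $e(t)=\varepsilon(t)$ there and $e(t)=1+|R^*(t)|$ on the rest of the axis, and define
\be
\bar\varepsilon=\exp\langle\log e\rangle_p,\qquad d=\bar\varepsilon/x .
\ee
Let $\theta$ be the angle under which $J$ is seen from $p$. A single pole at $p$ raises the phase by $2\theta$, so we write $\Phi=2\nu\theta$, enlarging $\Phi$ if necessary to have $\nu\ge1$. Finally, we introduce the mutually inverse decreasing functions
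\be
\alpha(r)=2\arctan\left(\frac{1-r}{1+r}\tan\frac\theta2\right),\qquad
\rho(\alpha)=\frac{\sin[(\theta-\alpha)/2]}{\sin[(\theta+\alpha)/2]},
\ee
and, for $0<r<1$,
\be
F(r)=r^k\rho\big(\nu\theta-k\,\alpha(r)\big),\qquad k=\lfloor\nu\theta/\alpha(r)\rfloor .
\label{eq:F}
\ee

Our main result is the following. \emph{If (a)--(c) hold and $0<d<\exp[-\nu\theta\cot(\theta/2)]$, then $F(r_*)=d$ has a unique solution, and $f$ has a pole on the contiguous sheet with $|\zeta|\le r_*$. Its position satisfies}
\be
\big|\sqrt{s_{\rm true}}-\sqrt{s_p}\big|\le\frac{r_*}{1-r_*}\,\Gamma .
\label{eq:main}
\ee

The derivation has two steps. Beforehand, we divide $\Delta$ and $C$ by the Blaschke product of their common zeros. This preserves (b), Eq.~\eqref{eq:sheet} and all moduli on the real axis, and can only lower the phase rise. The zeros $a_j$ of $\Theta$ are then exactly the poles of $f$.

The first step bounds $\Theta(p)$. The function $g=(HC-N\Delta)/W$ is bounded and analytic, and $g(p)=-N(p)\Theta(p)$. On $I$, unitarity gives $|g|=|H|\,|\bar f-R^*|$, so the unmeasured channels drop out. Elsewhere $|g|\le|H|(1+|R^*|)$ by (b). Thus $|g|\le|H|e$ almost everywhere on the axis, and Jensen's inequality, $\log|g(p)|\le\langle\log|g|\rangle_p$, yields
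\be
|\Theta(p)|\le d .
\label{eq:det}
\ee

Data above the next threshold can be used to lower $d$. Write $S=U\Sigma V^\dagger$ there, with singular values $\sigma_j\le1$. Up to a phase, ${\rm adj}\,S-(\det S)S^\dagger$ equals $V\,{\rm diag}\big[(1-\sigma_j^2)\prod_{i\ne j}\sigma_i\big]U^\dagger$. The Cauchy--Schwarz inequality and $S=S^T$ then give
\be
|C-\Delta\bar f|\le\big[(1-S^\dagger S)_{11}(1-SS^\dagger)_{11}\big]^{1/2}=P_{\rm out}\le1-\eta^2,
\label{eq:leak}
\ee
where $P_{\rm out}$ is the probability for $K\pi$ to scatter into the channels not included in $S$. Wherever the band extends above $I$ we may therefore take $e=\varepsilon+P_{\rm out}$.

The second step shows that $\Theta$ cannot be small at $p$ without a nearby zero. Since $|\Theta|\le1$, it is the Blaschke product of the $a_j$ times a function $\Theta_0$ without zeros, with $|\Theta_0|\le1$. Both factors are analytic and unimodular on $I$. With $r_j=|\zeta(a_j)|$ we have $|\Theta(p)|=|\Theta_0(p)|\prod_jr_j$.

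A zero $a$ raises the phase across $J$ by $2\vartheta(a)$, where $\vartheta(a)$ is the angle under which it sees $J$. This angle is the argument of $v=(a-z_2)/(a-z_1)$, and $a\mapsto v$ preserves the hyperbolic metric. Now $|dv|/\im v\ge|d\log\tan(\vartheta/2)|$, while the hyperbolic distance from $p$ to $a_j$ is $\log[(1+r_j)/(1-r_j)]$. Therefore
\be
\vartheta(a_j)\ge\alpha(r_j)\equiv\alpha_j .
\label{eq:angle}
\ee
To treat $\Theta_0$, we use a real M\"obius map to set $p=i$ and $J=[-L,L]$, with $L=\tan(\theta/2)$. In this frame Eq.~\eqref{eq:angle} is an equality for $a_j=i(1+r_j)/(1-r_j)$. The function $-i\log\Theta_0$ has a Herglotz representation, with a linear term $bz$, $b\ge0$, and a positive measure $\mu$ supported outside $J$. If its rise across $J$ is $2\alpha_0$, then
\be
\alpha_0=L\left(b+\int\frac{d\mu(t)}{t^2-L^2}\right)\ge L\left(b+\int\frac{d\mu(t)}{t^2+1}\right)=-L\log|\Theta_0(p)| .
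\ee
Let $h=-\log\rho$. Since $h(0)=0$ and $h'(\alpha)=\sin\theta/(\cos\alpha-\cos\theta)$, the function $h$ is increasing and convex, with $h'(0)=1/L$. We have found that
\be
-\log|\Theta(p)|\le\alpha_0h'(0)+\sum_jh(\alpha_j),\qquad \alpha_0+\sum_j\alpha_j\le\nu\theta .
\label{eq:budget}
\ee

Suppose that all $r_j\ge r$, so that $\alpha_j\le\alpha(r)$. Since $\alpha h'(0)\le h(\alpha)$, we can split $\alpha_0$ into pieces below $\alpha(r)$ and count them as further $\alpha_j$. By convexity, moving weight from a smaller argument to a larger one does not decrease the sum. Hence every partial sum is at most $k\,h(\alpha(r))+h(\nu\theta-k\alpha(r))$, which means that
\be
|\Theta(p)|\ge F(r).
\label{eq:lower}
\ee
$F$ is continuous, and it is strictly increasing because $k\ge1$ and $h'$ is strictly increasing. Its limits at $r=0$ and $r=1$ are $0$ and $\exp[-\nu\theta h'(0)]$. For any $r>r_*$, Eq.~\eqref{eq:lower} would contradict Eq.~\eqref{eq:det}. As the zeros are isolated, one of them has $r_j\le r_*$. Lastly, $z\mapsto\sqrt s$ maps the upper half plane into itself. The Schwarz--Pick lemma gives $|\sqrt{s_{\rm true}}-\sqrt{s_p}|\le r_*|\sqrt{s_{\rm true}}-\overline{\sqrt{s_p}}|$, and Eq.~\eqref{eq:main} follows from the triangle inequality.

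The case of an isolated resonance is $k=1$, that is, $\alpha(r_*)>\nu\theta/2$. By Eq.~\eqref{eq:budget} the pole in the disk is then simple and unique, and all others have $|\zeta|\ge r'$, where $\alpha(r_*)+\alpha(r')=\nu\theta$ and $r_*r'=d$. The addition formula for the tangent gives
\be
r_*=\frac{\sigma-\sqrt{\sigma^2-4d}}2,\qquad \sigma=r_*+r'=(1-d)\sin\theta\cot\frac{\nu\theta}2-(1+d)\cos\theta .
\label{eq:closed}
\ee

In this case the residue, and hence the coupling, is also bounded. Let $\Theta_1$ be $\Theta$ without the Blaschke factor of the enclosed pole. Its phase rises by at most $2\alpha(r')$, so Eq.~\eqref{eq:budget} and convexity give $|\Theta_1(p)|\ge r'$. On a circle $|\zeta|=\tau$ with $r_*<\tau<r'$, the Schwarz--Pick lemma bounds the two factors from below by $(\tau-r_*)/(1-r_*\tau)$ and $(r'-\tau)/(1-r'\tau)$. Assume that $p$ is simple and is the only pole of $R^*$ with $|\zeta|\le\tau$. We integrate $f^*-R^*=g/(H\Theta)$ around this circle, whose radius in $z$ is $2\tau\,\im p/(1-\tau^2)$, and use Jensen's inequality at each point:
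\be
\frac{|Z_{\rm true}-Z|}{2\,\im p}\le\frac{\tau}{1-\tau^2}\,\frac{(1-r_*\tau)(1-r'\tau)}{(\tau-r_*)(r'-\tau)}\,\max_{|\zeta(z)|=\tau}\frac{\exp\langle\log(e|H|)\rangle_z}{|H(z)|}.
\ee

For general $\nu$, let $m=\lfloor\nu\rfloor$. Then $F(r)\simeq r^m\rho((\nu-m)\theta)$ at small $r$. If the band has a constant width $\varepsilon$ on an interval of $I$ seen from $p$ under the angle $\pi\omega$, then $\bar\varepsilon\propto\varepsilon^\omega$ and
\be
r_*=O(\varepsilon^{\omega/m}).
\label{eq:rate}
\ee
The true amplitude is itself an admissible $R$. Thus every amplitude within $\varepsilon$ of it that satisfies (a)--(c) has a pole converging to any given true pole at this rate, however close the thresholds are.

With two channels, condition (c) can be dropped, at the price of a smaller exponent. It is enough to have a bound on the $T$ matrix on the physical sheet near the second threshold $z_0$, and data showing that $|f-e^{i\varphi}|\le1/5$, for some constant $\varphi$, on an interval around $z_0$. The Poisson representation in a half disk then gives $|f(z_0+iy)|\ge4/5-O(y)$. Moreover, $\Delta-f=f(S_{22}-1)-S_{12}^2$ carries a factor of the second channel's momentum, and is $O(\sqrt y)$. So $|\Delta|\ge1/2$ at a point $z'=z_0+iy$ fixed by these bounds, and $|\Theta(z')|\ge c_0=1/(2|W(z')|)$. Put $u(r)=(1-r)/(1+r)$ and $u'=u(|\zeta(z')|)$. The hyperbolic triangle inequality, the bound $-\log r\ge2u(r)$ and Harnack's inequality give
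\be
-\log c_0\ge u'\Big(2\sum_ju(r_j)-\log|\Theta_0(p)|\Big).
\ee
The ratio $-\log r/u(r)$ is decreasing and at least 2. If all $r_j\ge r$, with $r\le1/2$, it follows that $|\Theta(p)|\ge r^\beta$, where $\beta=-3\log c_0/(2u')$. By Eq.~\eqref{eq:det} there is a pole with $|\zeta|\le d^{1/\beta}$ as soon as this number is below $1/2$. In this case single-channel data and physical-sheet bounds alone determine the inelastic pole stably.

We now show that our bounds cannot be improved under assumptions (a)--(c). Let $I$ and a band of constant width $\varepsilon$ cover the whole axis, with $w=1$ and $R=c+x\zeta$, where $|c|+x+\varepsilon\le1$. Then $d=\varepsilon/x$, and for a rational $S$ Eq.~\eqref{eq:det} reads $\prod_jr_j\le d$. \emph{This condition is also sufficient: any points $a_1,\dots,a_l$ with $0<\prod_jr_j\le d$ are the poles of a symmetric unitary $S$ matrix that fits the band.} To see it, let $\Theta$ be their Blaschke product and take
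\be
f=c+x\,\zeta\,\big[1-\overline{\Theta(p)}\,\Theta\big].
\label{eq:extremal}
\ee
On the axis $|f-R|=x|\Theta(p)|\le\varepsilon$, and so $|f|\le1$. Since $\Theta(\bar p)=1/\overline{\Theta(p)}$, the pole of the fit cancels, and $f$ has exactly the $l$ poles of $\Theta$. If only $|c|+x\le1$, as for a Breit--Wigner form, $f/(1+\varepsilon)$ does the same within a band $2\varepsilon$.

It remains to complete $f$ to a symmetric unitary matrix without adding poles. This is a known construction~\cite{darlington}, which we recall. Write $f=D+\zeta B_2(1-\zeta A)^{-1}B_1$, with $A$ of minimal size $l\times l$, and let $X=\left(\begin{smallmatrix}A&B_1\\B_2&D\end{smallmatrix}\right)$. Both $X$ and $X^T$ are minimal realizations of $f$, so they are related by a unique similarity, which is therefore symmetric. Factoring it as $Q^TQ$ gives a basis where $X=X^T$. By the bounded real lemma, $|f|\le1$ implies $X^\dagger YX\le Y$ for some $Y=Y_0\oplus1>0$. Transposing the contraction $Y^{1/2}XY^{-1/2}$ shows that $\bar Y^{-1}$ obeys the same inequality. So does the geometric mean $G$ of $Y$ and $\bar Y^{-1}$, by the monotonicity and the transformer inequality of that mean~\cite{kubo}. Since $\bar G=G^{-1}$, the contraction $G^{1/2}XG^{-1/2}$ is still symmetric, and we rename it $X$. The matrix
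\be
\begin{pmatrix}X&(1-XX^\dagger)^{1/2}\\(1-X^\dagger X)^{1/2}&-X^\dagger\end{pmatrix}\equiv\begin{pmatrix}A&\mathcal B\\\mathcal B^T&\mathcal D\end{pmatrix}
\ee
is symmetric and unitary. Hence $S=\mathcal D+\zeta\mathcal B^T(1-\zeta A)^{-1}\mathcal B$ is symmetric, contractive for $\im z>0$ and unitary on the axis. It has $S_{11}=f$ and $\det S\propto\det(\zeta-A^\dagger)/\det(1-\zeta A)\propto\Theta$.

Now place $k$ poles at $|\zeta|=r_*$ and one at $|\zeta|=\rho(\nu\theta-k\alpha(r_*))$, all on the ray where Eq.~\eqref{eq:angle} is an equality. The last pole is omitted if that value is 1. The phase rise is exactly $\Phi$ and $\prod_jr_j=d$, so the radius $r_*$ is attained. The construction also shows that some input like (c), or the threshold condition above, is necessary. A pole of order $l$ at $|\zeta|=d^{1/l}$ fits the same band, and leaves any compact subset of the half plane as $l$ grows.

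The exponent in Eq.~\eqref{eq:rate} is optimal too. Let the band cover $I=(t_1,t_2)$, with $m<\nu<m+1$ and $R=x\zeta$, $x<1$. Consider
\be
S=O^T{\rm diag}(b_1,\dots,b_m,1,-1)\,O,\qquad b_j=\frac{\zeta-\lambda e^{2\pi ij/m}}{1-\lambda e^{-2\pi ij/m}\zeta}.
\ee
Here $O$ is the Householder reflection whose first column has $m$ entries $\sqrt{x'/m}$ and two entries $\sqrt{(1-x')/2}$, with $x'=x/(1-\lambda^2)$. For a small $\lambda_0$, this $S$ is analytic in $|\lambda|\le\lambda_0$, and it is unitary for real $\lambda$ and $z$. Summing over $j$ gives $S_{11}=x\zeta/(1-\lambda^m\zeta^m)$, with an extra term $-x'\lambda$ if $m=1$. In both cases $S_{11}=R+O(\lambda^m)$. We substitute
\be
\lambda(z)=\lambda_0\frac{\cos\Lambda\chi(z)}{\cosh\Lambda\pi},\qquad\chi(z)=\log\frac{z-t_1}{t_2-z},
\ee
with $\Lambda$ large. Since $0\le\im\chi\le\pi$, we have $|\lambda|\le\lambda_0$, and (a) and (b) hold with $w=1+O(\lambda_0)$ outside $I$. On $I$, $\lambda$ is real and $O(e^{-\Lambda\pi})$, so $S_{11}$ fits a band with $\varepsilon\propto e^{-m\Lambda\pi}$. The phase rise is $2m\theta+O(\lambda_0)$, so (c) holds for small $\lambda_0$. Any zero of $\det S$ obeys $|\zeta|=|\lambda(z)|$. If it has $|\zeta|\le1/\Lambda$, then $\im\chi=\pi(1-\omega)+O(1/\Lambda)$, and $|\cos\Lambda\chi|\ge\sinh(\Lambda\,\im\chi)$ gives $|\lambda|\ge{\rm const}\cdot e^{-\Lambda\pi\omega}$. Thus all poles have $|\zeta|\ge{\rm const}\cdot\varepsilon^{\omega/m}$. The choice $\lambda\equiv0$ fits the same band with its only pole at $p$, so no extraction method can guarantee a better power.

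Let us see what Eq.~\eqref{eq:main} means for the strange resonances. In Table~\ref{tab} we take the poles of~\cite{source} and approximate $x$ by the $K\pi$ branching ratio~\cite{PDG}. We set $\theta=\pi/2$, as for a window $M\pm\Gamma/2$, and $\nu=1.2$, which lets everything else add 20\% to the phase rise of the resonance. The entries follow from Eqs.~\eqref{eq:F}, \eqref{eq:main} and~\eqref{eq:closed}. These values of $\nu$ and $\bar\varepsilon$ are benchmarks and have not been extracted from data. Note that $\bar\varepsilon$ includes the unmeasured part of the axis, and so exceeds the typical width of the band.

\begin{table}[h]
\caption{Radius~\eqref{eq:main}, in MeV and rounded up, for $\theta=\pi/2$ and $\nu=1.2$. The quoted error adds in quadrature those of $M$ and $\Gamma/2$ in~\cite{source}, taking the larger one if asymmetric. The last column is a value of $\bar\varepsilon$ that suffices to guarantee it. A dash means that no pole is guaranteed.}
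\label{tab}
\centering
\small
\begin{tabular}{ccccccc}
\hline\hline
Resonance & Pad\'e $\sqrt{s_p}$ (MeV) & $x$ & $\bar\varepsilon=0.01$ & $\bar\varepsilon=0.03$ & Quoted error & Sufficient $\bar\varepsilon$\\
\hline
$K_0^*(1430)$ & $1431-110\,i$ & 0.93 & 3.5 & 12 & 20 & 0.047\\
$K^*(1410)$ & $1368-106\,i$ & 0.07 & existence only & -- & 70 & 0.007\\
$K_2^*(1430)$ & $1424-66\,i$ & 0.50 & 4.0 & 16 & 4.5 & 0.011\\
$K_3^*(1780)$ & $1754-119\,i$ & 0.19 & 23 & -- & 19 & 0.008\\
\hline
\end{tabular}
\end{table}

The $K_0^*(1430)$ is the most favorable case. The $K\eta'$ branch point is no obstacle, and the data above it can be used through Eq.~\eqref{eq:leak}. If multi-pion channels are neglected, only $K\pi$ and $K\eta$ are open below it, so the two-channel result also applies.

For the $K^*(1410)$, the small branching ratio is the limitation. With $\bar\varepsilon=0.01$ we have $d=0.143$, just below the limit $0.152$ for existence, and the disk is too large to be useful.

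For the $K_2^*(1430)$ and $K_3^*(1780)$, the bound does not depend on any choice of barrier factors. For these two and the $K^*(1410)$, however, (a) requires treating states like $K^*\pi$ and $K\rho$ as two-body channels and neglecting any threshold inside the window. Our derivation does not cover a true many-body continuum.

\section{Summary}

We have shown that the pole of an accurate fit to a single inelastic partial wave forces a pole of the true amplitude on the contiguous sheet, within the distance given by Eq.~\eqref{eq:main}. Under assumptions (a)--(c), this bound replaces the truncation and parameterization errors of the Pad\'e and continued-fraction determinations, since it covers all amplitudes compatible with the error band. It holds for any number of two-body channels and near thresholds. Explicit unitary amplitudes show that the radius and the convergence exponent are optimal.

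We have not changed the central values of the four inelastic resonances. Final numerical enclosures require evaluating $\bar\varepsilon$ for a dispersively constrained fit, together with estimates of $w$ and $\Phi$, for instance from coupled-channel lattice calculations.

\begin{thebibliography}{99}
\bibitem{source} A.~Rodas, J.~R.~Pel\'aez and J.~Ruiz de Elvira, \emph{Calculation of resonances from $K\pi$ scattering}, PoS (Hadron2017); J.~R.~Pel\'aez, A.~Rodas and J.~Ruiz de Elvira, Eur.\ Phys.\ J.\ C {\bf 77} (2017) 91.
\bibitem{masjuan} P.~Masjuan and J.~J.~Sanz-Cillero, Eur.\ Phys.\ J.\ C {\bf 73} (2013) 2594.
\bibitem{cfd} J.~R.~Pel\'aez and A.~Rodas, Phys.\ Rev.\ D {\bf 93} (2016) 074025.
\bibitem{RS} S.~Descotes-Genon and B.~Moussallam, Eur.\ Phys.\ J.\ C {\bf 48} (2006) 553; J.~R.~Pel\'aez and A.~Rodas, Phys.\ Rev.\ Lett.\ {\bf 124} (2020) 172001; Phys.\ Rept.\ {\bf 969} (2022) 1.
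\bibitem{LP} A.~\v{S}varc \emph{et al.}, Phys.\ Rev.\ C {\bf 88} (2013) 035206.
\bibitem{CF} J.~R.~Pel\'aez, A.~Rodas and J.~Ruiz de Elvira, Phys.\ Rev.\ Lett.\ {\bf 130} (2023) 051902; J.~R.~Pel\'aez, P.~Rab\'an and J.~Ruiz de Elvira, Phys.\ Rev.\ D {\bf 113} (2026) 034018; arXiv:2608.20458.
\bibitem{caprini} I.~Caprini, P.~Masjuan, J.~Ruiz de Elvira and J.~J.~Sanz-Cillero, Phys.\ Rev.\ D {\bf 93} (2016) 076004.
\bibitem{ciulli} S.~Ciulli, C.~Pomponiu and I.~Sabba-Stefanescu, Phys.\ Rept.\ {\bf 17} (1975) 133.
\bibitem{stability} L.~N.~Trefethen, BIT Numer.\ Math.\ {\bf 60} (2020) 901; Y.~Grabovsky and N.~Hovsepyan, arXiv:1812.05715.
\bibitem{miller} K.~Miller, SIAM J.\ Appl.\ Math.\ {\bf 18} (1970) 346.
\bibitem{biasfree} I.~Caprini, S.~Ciulli, C.~Pomponiu and I.~Sabba-Stefanescu, Phys.\ Rev.\ D {\bf 5} (1972) 1658.
\bibitem{salg} M.~Salg, F.~Romero-L\'opez and W.~I.~Jay, arXiv:2506.16161.
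\bibitem{det} K.~J.~Le Couteur, Proc.\ Roy.\ Soc.\ A {\bf 256} (1960) 115; R.~G.~Newton, J.\ Math.\ Phys.\ {\bf 2} (1961) 188.
\bibitem{garnett} J.~B.~Garnett, \emph{Bounded Analytic Functions}, Academic Press (1981), Chapters I and II.
\bibitem{darlington} S.~Darlington, J.\ Math.\ and Phys.\ {\bf 18} (1939) 257; B.~D.~O.~Anderson and S.~Vongpanitlerd, \emph{Network Analysis and Synthesis}, Prentice-Hall (1973); L.~Baratchart, P.~Enqvist, A.~Gombani and M.~Olivi, Math.\ Control Signals Syst.\ {\bf 19} (2007) 283.
\bibitem{smith} F.~T.~Smith, Phys.\ Rev.\ {\bf 118} (1960) 349.
\bibitem{kubo} F.~Kubo and T.~Ando, Math.\ Ann.\ {\bf 246} (1980) 205.
\bibitem{PDG} S.~Navas \emph{et al.} (Particle Data Group), Phys.\ Rev.\ D {\bf 110} (2024) 030001.
\end{thebibliography}

\end{document}
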